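\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{pr}{Proposition}[section]
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\ka}{\varkappa}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hpa}{H_{\parallel}}
\newcommand{\hopa}{H_{0,\parallel}}
\newcommand{\hm}{H^{(m)}}
\newcommand{\hmo}{H_0^{(m)}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\im}{\operatorname{Im}}

\title[Magnetic resonances and SSF singularities: short proofs]
{Resonances and SSF singularities at embedded magnetic eigenvalues:
short proofs}
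\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the three principal theorems of Astaburuaga, Briet,
Bruneau, Fern\'andez and Raikov on a 3D Schr\"odinger operator with parallel
magnetic and electric fields. They concern the small-coupling expansion of
resonances, the decay of resonance states without analyticity, and the
singularities of the spectral shift function (SSF) at the infinitely
degenerate eigenvalues. The first two follow from a Schur complement and one
compactness argument. The third follows from the monotonicity of the SSF and a
one-dimensional Gronwall estimate. The hypotheses are no stronger than the
original ones. Moreover, a logarithm disappears from the decay estimate, and
the perturbation in the SSF theorem may change sign.
\end{abstract}

\maketitle

\noindent{\bf AMS Mathematics Subject Classification}: 35P25, 35J10, 47A55, 81Q10

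\noindent{\bf Keywords}: embedded eigenvalues, magnetic fields, Fermi Golden
Rule, spectral shift function

\section{Introduction}

This article concerns the Schr\"odinger operator $H$ in $L^2(\R^3)$ with
constant magnetic field $(0,0,b)$, $b>0$, and electric potential $v_0(x_3)$.
A bound state energy $\lambda$ of the motion along the field, added to a Landau
level $2bq$, gives an infinitely degenerate eigenvalue $\La=2bq+\lambda$ of
$H$. For $q\ge1$ it lies in the continuous spectrum. Astaburuaga, Briet,
Bruneau, Fern\'andez and Raikov \cite{abbfr} described the effect of a
perturbation $V$ at this energy in three principal results, their Theorems 3.1,
4.1 and 6.1. We reprove all three without using any result of \cite{abbfr}.
Their complementary results on the genericity of the Fermi Golden Rule are not
discussed here.

The first theorem expands the resonances for dilation-analytic potentials. In
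\cite{abbfr} it is obtained from traces of contour integrals. We read it off
from the Schur complement, a classical tool for such problems (see \cite{ho}).

The second theorem gives the almost exponential decay of the resonance states
under finitely many regularity conditions; the analytic prototype is \cite{hu}.
The proof in \cite{abbfr} establishes a Mourre estimate and invokes the theorem
of Cattaneo, Graf and Hunziker \cite{cgh}. That theorem rests on a regularity
theorem for embedded eigenfunctions, on commutator estimates for a reduced
operator, and on the resolvent estimates of Jensen, Mourre and Perry
\cite{jmp}. We invoke none of these. The eigenfunction is regular because it
comes from an \emph{isolated} eigenvalue in one dimension. A compactness
argument bounds a regularized resolvent, and a single integration, with no
iteration, gives smooth boundary values. Several ideas are borrowed. The
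regularization is that of \cite{mo,jmp}. Proofs of resolvent bounds by
contradiction are familiar in Mourre theory (see \cite{gj}). The replacement of
the Schur complement by a Taylor polynomial is taken from \cite{cgh}; related
scalar estimates appear in \cite{bcrf}.

The third theorem expresses the singularity of the spectral shift function
(SSF) at $\La$ through a Berezin--Toeplitz operator. The proof in \cite{abbfr}
uses the limiting absorption principle, Schatten norm estimates for sandwiched
resolvents, and Pushnitski's representation of the SSF \cite{pu}. The same route
is followed at the Landau levels (see the survey \cite{bbr}), while Khochman
\cite{kh} studies the SSF near $\La$ by determinants, assuming analyticity.
We instead enclose $V$ between two block-diagonal operators, for which the SSF
is a counting function plus a bounded term. This enclosure and the subsequent
reduction to one dimension are known in eigenvalue counting, the closest source
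being Raikov and Warzel \cite[Section 5.3]{rw}. Our observation is that they
also work inside the continuous spectrum, because the one-dimensional SSF is
bounded linearly in the coupling constant. Pointwise bounds of this type go back
to Sobolev \cite{so}; we prove the one we need.

Section 2 contains the notation and two elementary lemmas. Sections 3 and 4
treat the resonances with and without analyticity. Section 5 treats the SSF and
uses only Subsection 2.1. These three sections can be read independently.

\section{Preliminaries}

{\bf 2.1.} We write ${\bf x}=(X_\perp,x_3)\in\R^2\times\R$, omit identity
factors in tensor products, and take scalar products linear in the first
argument. Let
$$
H_\perp:=\Big(i\partial_1-\frac{bx_2}{2}\Big)^2
+\Big(i\partial_2+\frac{bx_1}{2}\Big)^2-b,\qquad
\hopa:=-\partial_3^2,\qquad \hpa:=\hopa+v_0,
$$
and $H:=H_\perp+\hpa$. We have $H_\perp=\sum_{j\ge0}2bj\,p_j$, where the
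projections $p_j$ have integral kernels equal to $b/2\pi$ on the diagonal (see
\cite{ahs,rw}). Throughout, $v_0$ is real and $\hopa$-compact,
\begin{equation}\label{inf}
\inf\sigma(\hpa)>-2b,
\end{equation}
and $\lambda\in(-2b,0)$ is a discrete, hence simple, eigenvalue of $\hpa$ with
real normalized eigenfunction $\psi$. We fix $q\in\Z_+:=\{0,1,\dots\}$ and set
$\La:=2bq+\lambda$. In Sections 3 and 5 we also require
\begin{equation}\label{dec}
|v_0(x)|\le C\la x\ra^{-m_0},\qquad m_0>1 .
\end{equation}

{\bf 2.2.} In Sections 3 and 4 the real potential $V=V(\varrho,x_3)$,
$\varrho=|X_\perp|$, is axisymmetric. We fix the angular momentum $m\in\Z$ and
assume $q>m_-:=\max\{0,-m\}$, so that $\La>0$. In this sector $H_\perp$ becomes
an operator $H_\perp^{(m)}$ with an orthonormal basis of eigenfunctions
$\varphi_{j,m}$ and simple eigenvalues $2bj$, $j\ge m_-$. In
$\cH:=L^2(\R_+\times\R;\varrho\,d\varrho\,dx_3)$ put
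$$
\hmo:=H^{(m)}_\perp+\hopa,\qquad \hm:=\hmo+v_0,\qquad H_\ka:=\hm+\ka V .
$$
Here $V$ has $\hmo$-bound zero, so these operators are self-adjoint on
$\cD:={\rm Dom}\,\hmo$, which we equip with the graph norm. The dilations
$(\cU_\theta f)(\varrho,x_3):=e^{\theta/2}f(\varrho,e^\theta x_3)$,
$\theta\in\R$, form a strongly continuous group on $\cH$ and on $\cD$. We write
$f_\theta:=\cU_\theta f$ and $T(\theta):=\cU_\theta T\cU_{-\theta}$. Finally, let
$v_j:=x_3^jv_0^{(j)}$ and $V_j:=x_3^j\partial_3^jV$.

The following fact is classical (cf.\ \cite{ka}).

\begin{lemma}\label{nopos}
If $v_0$ and $v_1$ are $\hopa$-compact, then $\hpa$ has no positive eigenvalue.
\end{lemma}

\begin{proof}
Testing compactness on translates of a bump function gives
$\int_x^{x+1}(v_0^2+v_1^2)\to0$ as $x\to+\infty$. Hence $v_0(x)\to0$ and
$\int_1^x|v_0'|=o(\ln x)$. Let $y$ be a real eigenfunction with eigenvalue
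$E>0$, and set $e:=y'^2+(E-v_0)y^2$. For large $x$ we have $e>0$ and
$e'=-v_0'y^2\ge-2E^{-1}|v_0'|e$. Thus $e(x)\ge cx^{-1/2}$ with $c>0$, which
contradicts $y,y'\in L^2$.
\end{proof}

{\bf 2.3.} Let $\Phi:=\varphi_{q,m}\otimes\psi$,
$P:=\la\cdot,\Phi\ra\Phi$, $Q:=I-P$, and
$$
u:=QV\Phi,\qquad \La_\ka:=\La+\ka\la V\Phi,\Phi\ra,\qquad K_\ka:=QH_\ka Q .
$$
We regard $K_\ka$ as an operator in the whole of $\cH$. It is self-adjoint on
$\cD$, since
\begin{equation}\label{block}
H_\ka=K_\ka+\La_\ka P+\ka\la\cdot,\Phi\ra u+\ka\la\cdot,u\ra\Phi .
\end{equation}
In particular, $K_0=\hm-\La P$ is $\hm$ with the eigenvalue of $\Phi$ moved to
$0$. For $\im z>0$ put
$$
F_\ka(z):=\la(K_\ka-z)^{-1}u,u\ra,\qquad D(z):=\La_\ka-z-\ka^2F_\ka(z).
$$
Then $\im F_\ka\ge0$, so $D(z)\neq0$. Since $(K_\ka-z)^{-1}u\in\Ran Q$,
identity \eqref{block} gives
\begin{equation}\label{schur}
(H_\ka-z)\big(\Phi-\ka(K_\ka-z)^{-1}u\big)=D(z)\Phi ,
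\end{equation}
and therefore
\begin{equation}\label{fesh}
\la(H_\ka-z)^{-1}\Phi,\Phi\ra=1/D(z).
\end{equation}
Note that $F_0(z)=\la(\hm-z)^{-1}QV\Phi,V\Phi\ra$ is the function $F_{q,m}(z)$
of \cite{abbfr}. We denote its limit at $\La+i0$ by $F_{q,m}(\La)$. The
existence of this limit will be proved in both settings.

\begin{lemma}\label{zero}
Let $\Pi$ be holomorphic near the disc $|z-\La|\le r$, with $|\Pi|\le M$ on the
disc. For small $\ka$ the function $D_\Pi(z):=\La_\ka-z-\ka^2\Pi(z)$ has exactly
one zero $w$ in the disc, and
$$
w=\La_\ka-\ka^2\Pi(\La_\ka)+O(\ka^4),\qquad
\frac1{D_\Pi(z)}=\frac a{w-z}+O(\ka^2),\qquad a=1+O(\ka^2).
$$
The estimates are uniform in $z$ in the disc, and in $\Pi$ for fixed $r,M$.
\end{lemma}

\begin{proof}
Rouch\'e's theorem gives a unique simple zero. The equation
$w=\La_\ka-\ka^2\Pi(w)$ and Cauchy's bound for $\Pi'$ give its expansion. With
$a:=(1+\ka^2\Pi'(w))^{-1}$, the difference $1/D_\Pi-a/(w-z)$ is holomorphic. On
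the boundary circle both of its terms equal $(\La_\ka-z)^{-1}+O(\ka^2)$. Now
apply the maximum principle.
\end{proof}

\section{Resonances in the dilation-analytic case}

Let $0<\theta_0<\pi/2$. The potentials are \emph{dilation-analytic} if
$v_0(e^\theta x_3)$ and $V(\theta)$ continue analytically to
$|\im\theta|<\theta_0$, the first obeying \eqref{dec} locally uniformly in
$\theta$, and the second as a family of compact operators from $\cD$ to $\cH$.
This is the setting of \cite[Section 3]{abbfr}. The \emph{resonances} of $H_\ka$
near $\La$ are the eigenvalues $w$ of $H_\ka(\theta)$, $0<\im\theta<\theta_0$,
with $\im w\le0$.

\begin{theorem}[{\cite[Theorem 3.1]{abbfr}}]\label{tA}
Fix $m\in\Z$ and $q>m_-$, and let $v_0$ and $V$ be dilation-analytic. For small
real $\ka$, the operator $H_\ka$ has a resonance
\begin{equation}\label{exp}
w(\ka)=\La+\ka\la V\Phi,\Phi\ra-\ka^2F_{q,m}(\La)+O(\ka^3).
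\end{equation}
\end{theorem}

\begin{proof}
We use the Aguilar--Combes theorem for the one-dimensional operator $\hpa$
(\cite{ac}, \cite[Section XIII.10]{rs}). It says that $\psi_\theta$ continues
analytically with values in $H^2(\R)$, and that for $0<\im\theta<\theta_0$:
\begin{itemize}
\item $\sigma(\hpa(\theta))$ lies in the closed lower half-plane, and its
nonzero real points are the nonzero eigenvalues of $\hpa$;
\item $\lambda$ is isolated and algebraically simple, with Riesz projection
$\la\cdot,\psi_{\bar\theta}\ra\psi_\theta$.
\end{itemize}
Thus $\Phi_\theta$, $u_\theta$, $P(\theta)$, $K_\ka(\theta)$ and the dilated
identity \eqref{block} all continue analytically.

Fix $\theta$ with $0<\im\theta<\theta_0$. The operator $K_0(\theta)$ is the
orthogonal sum of the operators $2bj+\hpa(\theta)$, $j\ge m_-$, except that the
eigenvalue $\La$ of the $q$th one is moved to $0$. No summand has $\La$ in its
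spectrum. For $j>q$ this follows from \eqref{inf}. For $j<q$ it follows from
Lemma \ref{nopos}, as $v_1$ decays by Cauchy's estimate. For large $j$ we have
$|2bj+e^{-2\theta}k^2-\La|\ge c(j+k^2)$, $k\in\R$, so a Neumann series in the
bounded dilated potential $v_0$ bounds the inverses uniformly. Hence
$K_0(\theta)-\La:\cD\to\cH$ is invertible, and
$$
F_\ka(z;\theta):=\la(K_\ka(\theta)-z)^{-1}u_\theta,u_{\bar\theta}\ra
$$
is holomorphic in $(\ka,z)$ near $(0,\La)$.

This function continues $F_\ka(z)$. Indeed, let $z$ range over a compact subset
of the upper half-plane. The same argument shows that $K_0(\theta')-z$ is
invertible for $\theta'$ on the segment $[0,\theta]$, and then so is
$K_\ka(\theta')-z$ for small $\ka$. The function $F_\ka(z;\theta')$ is
holomorphic in $\theta'$ near this segment and equals $F_\ka(z)$ for real
$\theta'$. So $F_\ka(z;\theta)=F_\ka(z)$. By analyticity in $(\ka,z)$, this
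holds for all small real $\ka$ and all $z$ near $\La$ with $\im z>0$.

Apply Lemma \ref{zero} to $\Pi=F_\ka(\cdot;\theta)$. The zero $w$ satisfies
\eqref{exp}, because $\Pi(\La_\ka)=F_{q,m}(\La)+O(\ka)$. We have $\im w\le0$,
because $D\ne0$ in the upper half-plane. Finally, the dilated form of
\eqref{schur} shows that $\Phi_\theta-\ka(K_\ka(\theta)-w)^{-1}u_\theta$ is an
eigenvector of $H_\ka(\theta)$ with eigenvalue $w$. It is nonzero, since
$P(\theta)$ maps it to $\Phi_\theta$.
\end{proof}

\section{Decay of the resonance states}

{\bf 4.1.} Let $J\subset(2b(q-1),2bq)$ be a compact interval which contains
$\La$ in its interior and contains no other point of
$2bq+\sigma_{\rm disc}(\hpa)$. For example, $J=[\La-\delta,\La+\delta]$ with
small $\delta>0$ is allowed. Let $g\in C_0^\infty(\R;\R)$ be any function with
${\rm supp}\,g\subset J$ and $g=1$ near $\La$.

\begin{theorem}[{cf.\ \cite[Theorem 4.1]{abbfr}}]\label{tB}
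Fix $m\in\Z$, $q>m_-$ and $n\in\Z_+$, and put $\nu:=n+5$. Assume that:
\begin{itemize}
\item $v_0,v_1$ are $\hopa$-compact, and $v_2,\dots,v_\nu$ are $\hopa$-bounded;
\item $V$ has $\hmo$-bound zero, and $V_1,\dots,V_\nu$ are $\hmo$-bounded.
\end{itemize}
Then $F_{q,m}(\La)$ exists. If the Fermi Golden Rule $\im F_{q,m}(\La)>0$
holds, then for small $\ka\ne0$ and all $t\ge0$,
$$
\la e^{-iH_\ka t}g(H_\ka)\Phi,\Phi\ra=a(\ka)e^{-iw(\ka)t}+\beta(\ka,t),
$$
where $w(\ka)$ satisfies \eqref{exp}, $\im w(\ka)<0$, and
$$
|a(\ka)-1|\le C\ka^2,\qquad |\beta(\ka,t)|\le C\ka^2(1+t)^{-n}.
$$
\end{theorem}

\noindent{\em Remark}: The hypotheses are those of \cite{abbfr}. The conclusion
there has $o(\ka^2)$ in \eqref{exp}, and bounds $\beta$ by
$C\ka^2|\ln|\ka||(1+t)^{-n}$ and by $C\ka^2(1+t)^{-n+1}$. Both bounds follow
from ours.

\medskip

{\bf 4.2.} In this subsection we show that $F_\ka$ is smooth up to the real
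axis. Differentiability of operator families is meant in the strong sense.
Products, and locally bounded inverses, of $C^\nu$ families are again $C^\nu$.

\begin{lemma}\label{smooth}
The maps $\theta\mapsto K_\ka(\theta)\in{\mathcal L}(\cD,\cH)$ and
$\theta\mapsto u_\theta\in\cH$ are $C^\nu$ on $\R$.
\end{lemma}

\begin{proof}
For $k\le\nu$, the derivative $\partial_\theta^kV(\theta)$ is the dilate of
$(x_3\partial_3)^kV$, which is a linear combination of $V,V_1,\dots,V_k$. The
same holds for $v_0$. So $H_\ka(\theta):\cD\to\cH$ and
$\hpa(\theta):H^2(\R)\to L^2(\R)$ are $C^\nu$. Integrating the resolvent of
$\hpa(\theta)$ around $\lambda$, we see that
$\la\psi,\psi_\theta\ra\psi_\theta$ is $C^\nu$ in $H^2(\R)$. Pairing with $\psi$
shows that $\la\psi,\psi_\theta\ra^2$ is $C^\nu$. Since
$\la\psi,\psi_\theta\ra$ is real and close to $1$ for small $\theta$, the map
$\theta\mapsto\psi_\theta\in H^2(\R)$ is $C^\nu$ near $0$, hence everywhere by
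the group law. Thus $\Phi_\theta$ is $C^\nu$ in $\cD$, and the claims follow
from $K_\ka=QH_\ka Q$ and $u=QV\Phi$.
\end{proof}

Let $K_\ka^{(k)}$ and $u^{(k)}$ be the $k$th derivatives at $\theta=0$. The
operators $K_\ka^{(k)}\in{\mathcal L}(\cD,\cH)$ are symmetric and affine in
$\ka$. Moreover,
\begin{equation}\label{cpt}
K_0-\hmo\quad\text{and}\quad K_0^{(1)}+2\hopa\quad
\text{are compact from $\cD$ to $\cH$.}
\end{equation}
Indeed, up to finite rank these operators are $v_0$ and $v_1$. For $l=0,1$, the
operator $v_l(\hmo+1)^{-1}$ is the orthogonal sum of the compact operators
$v_l(\hopa+2bj+1)^{-1}$, whose norms tend to zero.

For complex $\theta$ we replace the analytic continuation by the polynomials
$$
\widetilde K_\ka(\theta):=\sum_{k<\nu}\frac{\theta^k}{k!}K_\ka^{(k)},\qquad
\tilde u_\theta:=\sum_{k<\nu}\frac{\theta^k}{k!}u^{(k)} .
$$
Put $\Omega:=J+i[0,1]$.

\begin{pr}\label{inv}
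There exist $\epsilon_0,C>0$ such that, for $0<\epsilon\le\epsilon_0$,
$|\ka|\le\epsilon_0$ and $z\in\Omega$, the operator
$\widetilde K_\ka(i\epsilon)-z:\cD\to\cH$ has an inverse of norm at most
$C/\epsilon$.
\end{pr}

\begin{proof}
It suffices to prove
$\epsilon\|f\|_\cD\le C\|(\widetilde K_\ka(i\epsilon)-z)f\|$. Indeed, for
$\im z=1$ and small $\epsilon,\ka$ the operator is invertible by a Neumann
series, and this bound propagates invertibility over the connected set $\Omega$.

If the bound fails, there are sequences $\epsilon_l\downarrow0$, $\ka_l\to0$,
$z_l\to z$ in $\Omega$, and $f_l$ with $\|f_l\|_\cD=1$, such that
\begin{equation}\label{seq}
\|(\widetilde K_{\ka_l}(i\epsilon_l)-z_l)f_l\|=o(\epsilon_l).
\end{equation}
In particular $(K_0-z)f_l\to0$. By \eqref{inf}, Lemma \ref{nopos} and the choice
of $J$, the only eigenvalue of $\hm$ in $J$ is $\La$, and it is simple. So
$K_0-z$ is injective, and $f_l\to0$ weakly in $\cD$.

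Pair the vector in \eqref{seq} with $f_l$, take the imaginary part, and divide
by $\epsilon_l$. This gives
$$
\la K_0^{(1)}f_l,f_l\ra=\epsilon_l^{-1}\im z_l\,\|f_l\|^2+o(1).
$$
The first term on the right is nonnegative, and so is $\hopa$. Hence
\eqref{cpt} yields
$$
\la\hopa f_l,f_l\ra\to0,\qquad (\hmo-z)f_l\to0 .
$$
The operators $H_\perp^{(m)}$ and $\hopa$ commute, so
$$
0<{\rm dist}(J,2b\Z)\le|H_\perp^{(m)}-z|\le|\hmo-z|+\hopa .
$$
Therefore $f_l\to0$ in $\cH$, and then $\hmo f_l\to0$ as well. This contradicts
$\|f_l\|_\cD=1$.
\end{proof}

\begin{pr}\label{bv}
The function $(\ka,z)\mapsto F_\ka(z)$ extends to a $C^{n+2}$ function on
$[-\epsilon_0,\epsilon_0]\times\Omega$.
\end{pr}

\begin{proof}
For $\theta$ near $i\epsilon$ put $G:=(\widetilde K_\ka(\theta)-z)^{-1}$ and
${\mathcal F}(\theta):=\la G\tilde u_\theta,\tilde u_{\bar\theta}\ra$. This
function is holomorphic in $\theta$. It does not change if we conjugate
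$\widetilde K_\ka(\theta)$ by the unitary $\cU_s$, $s\in\R$, and apply $\cU_s$
to both vectors. By the group law, differentiation at $s=0$ turns $K_\ka^{(k)}$
into $K_\ka^{(k+1)}$ and $u^{(k)}$ into $u^{(k+1)}$. Thus
\begin{align*}
\partial_s\,\cU_s\widetilde K_\ka(\theta)\cU_{-s}\big|_{s=0}
&=\partial_\theta\widetilde K_\ka(\theta)
+\frac{\theta^{\nu-1}}{(\nu-1)!}K_\ka^{(\nu)},\\
\partial_s\,\cU_s\tilde u_\theta\big|_{s=0}
&=\partial_\theta\tilde u_\theta+\frac{\theta^{\nu-1}}{(\nu-1)!}u^{(\nu)} .
\end{align*}
Subtracting the vanishing $s$-derivative of ${\mathcal F}$ from its
$\theta$-derivative, we obtain
$$
{\mathcal F}'(\theta)=\frac{\theta^{\nu-1}}{(\nu-1)!}
\Big(\la GK_\ka^{(\nu)}G\tilde u_\theta,\tilde u_{\bar\theta}\ra
-\la Gu^{(\nu)},\tilde u_{\bar\theta}\ra
-\la G\tilde u_\theta,u^{(\nu)}\ra\Big).
$$
Each term contains at most two factors $G$, and each derivative in $\ka$ or $z$
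adds at most one more. By Proposition \ref{inv}, the derivatives of
${\mathcal F}'(i\epsilon)$ in $(\ka,z)$ of order $k\le n+2$ are therefore
$O(\epsilon^{\nu-3-k})=O(1)$. Integrating in $\epsilon$, we find that
${\mathcal F}(i\epsilon)$ converges in $C^{n+2}$ as $\epsilon\downarrow0$. For
$\im z>0$ the limit is $F_\ka(z)$.
\end{proof}

{\bf 4.3.} {\em Proof of Theorem \ref{tB}.} Proposition \ref{bv} gives the
existence of $F_{q,m}(\La)=F_0(\La)$. Put $d(z):=|z-\La_\ka|+\ka^2$. For small
$\ka\neq0$ we claim that
\begin{equation}\label{low}
|D(z)|\ge c\,d(z),\qquad z\in\Omega .
\end{equation}
This is clear if $|z-\La_\ka|\ge2\ka^2\sup|F_\ka|$. Otherwise $z$ is close to
$\La$, and the Fermi Golden Rule gives $|D(z)|\ge\ka^2\im F_\ka(z)\ge c\ka^2$.
So $1/D$ is continuous on $\Omega$. By \eqref{fesh} and Stone's formula,
\begin{equation}\label{stone}
\la e^{-iH_\ka t}g(H_\ka)\Phi,\Phi\ra=\int_\R e^{-iEt}g(E)\mu(E)\,dE,\qquad
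\mu:=\frac1\pi\im\frac1D .
\end{equation}

Let $\Pi$ be the Taylor polynomial of $F_\ka|_J$ of degree $n+1$ at $\La_\ka$.
Its coefficients are bounded and $\Pi(\La_\ka)=F_{q,m}(\La)+O(\ka)$, so
\eqref{low} also holds for $D_\Pi$. On $J$, the $k$th derivatives of $1/D$ and
$1/D_\Pi$ are then $O(d^{-k-1})$, and that of $F_\ka-\Pi$ is $O(d^{n+2-k})$, for
$k\le n$. By Leibniz's rule, the $k$th derivative of
$$
\frac1D-\frac1{D_\Pi}=\ka^2\,\frac{F_\ka-\Pi}{D\,D_\Pi}
$$
is $O(\ka^2d^{\,n-k})=O(\ka^2)$. Now apply Lemma \ref{zero} on a disc containing
$J$ in its interior, together with Cauchy's estimates. We obtain
\begin{equation}\label{pole}
\frac1{D(E)}=\frac a{w-E}+O(\ka^2)\quad\text{in }C^n(J),
\end{equation}
where $a=1+O(\ka^2)$ and $w$ satisfies \eqref{exp}. In particular
$\im w<0$ and $\im w=O(\ka^2)$.

Define $\ell$ on $\R$ by
\begin{align*}
2\pi i\,\ell(E)&:=\frac a{w-E}-\frac{\bar a}{\bar w-E}-\frac{a-\bar a}{i-E}\\
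&\phantom{:}=\frac{a(\bar w-w)}{(w-E)(\bar w-E)}
+\frac{(a-\bar a)(i-\bar w)}{(\bar w-E)(i-E)} .
\end{align*}
By the first expression and \eqref{pole}, $\mu-\ell=O(\ka^2)$ in $C^n(J)$. By
the second, $\ell$ and its derivatives are $O(\ka^2\la E\ra^{-2})$ on the
support of $1-g$. Hence
$$
g\mu-\ell=g(\mu-\ell)-(1-g)\ell
$$
has $n$ derivatives, and it and these derivatives are $O(\ka^2)$ in $L^1(\R)$.
Its Fourier transform is therefore $O(\ka^2(1+t)^{-n})$. The only pole of $\ell$
in the lower half-plane is $w$, so
$\int e^{-iEt}\ell(E)\,dE=ae^{-iwt}$ for $t\ge0$. The theorem now follows from
\eqref{stone}. \qed

\section{The spectral shift function near an eigenvalue}

{\bf 5.1.} From now on $q\in\Z_+$ is arbitrary and no symmetry is assumed. Let
$V:\R^3\to\R$ satisfy
\begin{equation}\label{V}
|V|\le\rho:=\rho_\perp\otimes\rho_\parallel,\qquad
\rho_\perp:=C\la X_\perp\ra^{-m_\perp},\qquad
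\rho_\parallel:=\la x_3\ra^{-m_3},
\end{equation}
with $m_\perp>2$ and $m_3>1$. Put
$$
U(X_\perp):=\int_\R V\psi^2\,dx_3,\qquad
\widehat U(X_\perp):=\int_\R|V|\psi^2\,dx_3 .
$$
For a compact self-adjoint $T$ and $s>0$, let $n_\pm(s;T)$ be the number of
eigenvalues of $\pm T$ greater than $s$, counted with multiplicity. Set
$N(\pm s;T):=\pm n_\pm(s;T)$. The SSF $\xi$, whose definition is recalled in
Subsection 5.2, is determined only almost everywhere. Inequalities for it are
understood accordingly.

\begin{theorem}[{cf.\ \cite[Theorem 6.1]{abbfr}}]\label{tC}
Assume \eqref{inf}, \eqref{dec} and \eqref{V}. Fix $q\in\Z_+$ and
$\varepsilon\in(0,1)$, and put $T_\pm:=p_q(U\pm\varepsilon\widehat U)p_q$. Then,
as $\eta\to0$,
\begin{equation}\label{gen}
N(\eta;T_-)+O(1)\le\xi(\La+\eta;H+V,H)\le N(\eta;T_+)+O(1).
\end{equation}
In particular, if $V\ge0$, then as $\eta\downarrow0$,
\begin{multline}\label{s1}
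n_+((1+\varepsilon)\eta;p_qUp_q)+O(1)\le\pm\xi(\La\pm\eta;H\pm V,H)\\
\le n_+((1-\varepsilon)\eta;p_qUp_q)+O(1),
\end{multline}
\begin{equation}\label{s2}
\xi(\La\mp\eta;H\pm V,H)=O(1).
\end{equation}
\end{theorem}

\noindent{\em Remark}: Estimates \eqref{s1}--\eqref{s2} are the statement of
\cite{abbfr}. Since $n_+(\cdot;T)$ is right-continuous, they also hold pointwise
wherever the SSF has a continuous version.

\medskip

{\bf 5.2.} We recall Krein's theorem and three of its standard consequences
(see \cite[Chapter 8]{ya}). Let $A$ be self-adjoint and bounded below, and let
$R:=(A+c)^{-1}$ with $c$ large. Call a bounded self-adjoint operator $B$
\emph{admissible} if $RBR$ is trace class. Then
$$
(A+B+c)^{-1}-R=-\big(I-(A+B+c)^{-1}B\big)RBR
$$
is trace class. Hence there is a unique function
$\xi(\cdot;A+B,A)\in L^1(\R;\la E\ra^{-2}dE)$, vanishing near $-\infty$, such
that
\begin{equation}\label{krein}
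\Tr\big((A+B-z)^{-1}-(A-z)^{-1}\big)=-\int_\R\frac{\xi(E;A+B,A)}{(E-z)^2}\,dE,
\qquad\im z\ne0 .
\end{equation}
It has the following properties.
\begin{itemize}
\item[(a)] If $B_1\le B_2$ are admissible, then
$\xi(\cdot;A+B_1,A)\le\xi(\cdot;A+B_2,A)$.
\item[(b)] If $A$ and an admissible $B$ split into the same finite or countable
orthogonal sum, then $\xi$ is the sum of the SSFs of the summands.
\item[(c)] On a compact interval disjoint from $\sigma(A)$, the SSF is a step
function with finitely many jumps, and so it is bounded.
\end{itemize}

The only estimate we need is one-dimensional. It uses the energy method (cf.\
\cite{ds}).

\begin{lemma}\label{oned}
Assume \eqref{dec}. For $0<E_0<E_1$ and $s_0>0$ there is $C$ such that
$$
|\xi(E;\hpa+s\rho_\parallel,\hpa)|\le C|s|,\qquad
E\in[E_0,E_1],\quad|s|\le s_0 .
$$
\end{lemma}

\begin{proof}
Let $v:=v_0+t\rho_\parallel$ and $h_t:=\hopa+v$ for $|t|\le s_0$. Since
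$\rho_\parallel^{1/2}(h_t-z)^{-1}$ is Hilbert--Schmidt, we may differentiate the
resolvent in $t$ under the trace. Then \eqref{krein} gives
$$
\int_\R\frac{\xi(E;h_s,h_0)}{(E-z)^2}\,dE
=\int_0^s\Tr\big(\rho_\parallel^{1/2}(h_t-z)^{-2}\rho_\parallel^{1/2}\big)\,dt .
$$
Stieltjes inversion yields the Birman--Solomyak formula \cite{bs,si}: for every
bounded interval $\Delta$,
\begin{equation}\label{bsf}
\int_\Delta\xi(E;h_s,h_0)\,dE=\int_0^s
\Tr\big(\rho_\parallel^{1/2}{\bf 1}_\Delta(h_t)\rho_\parallel^{1/2}\big)\,dt .
\end{equation}

Let $\Delta\subset[E_0,E_1]$, choose $k>0$ with $k^2\in\Delta$, and let
$y\in\Ran{\bf 1}_\Delta(h_t)\subset H^2(\R)$. The function $f:=(h_t-k^2)y$ obeys
$\|f\|\le|\Delta|\,\|y\|$, and $\|y'\|^2\le(E_1+\|v\|_\infty)\|y\|^2$. The
energy $e:=|y'|^2+k^2|y|^2$ tends to zero at $-\infty$, and
$$
e'=2\,{\rm Re}\,\overline{y'}\,(vy-f)\le k^{-1}|v|\,e+2|y'||f| .
$$
By Gronwall's inequality, uniformly in $x$ and $t$,
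$$
k^2|y(x)|^2\le e(x)\le2\exp(\|v\|_{L^1}/k)\,\|y'\|\,\|f\|
\le C|\Delta|\,\|y\|^2 .
$$
Thus evaluation at $x$ is a functional on $\Ran{\bf 1}_\Delta(h_t)$ with squared
norm at most $C|\Delta|$. Equivalently, $\sum_l|y_l(x)|^2\le C|\Delta|$ for an
orthonormal basis $\{y_l\}$ of this space. The trace in \eqref{bsf} equals
$\int\rho_\parallel\sum_l|y_l|^2dx$, so it is at most
$C|\Delta|\,\|\rho_\parallel\|_{L^1}$. Divide \eqref{bsf} by $|\Delta|$ and
apply Lebesgue's differentiation theorem.
\end{proof}

{\bf 5.3.} {\em Proof of Theorem \ref{tC}.} The mutually orthogonal projections
$$
\cP:=p_q\otimes\la\cdot,\psi\ra\psi,\qquad
\cQ_j:=p_j\otimes I\quad(0\le j<q),\qquad
\cQ_q:=I-\cP-\sum_{j<q}\cQ_j
$$
commute with $H$. Put $\cQ:=I-\cP$ and $W:=|V|^{1/2}$. By the Cauchy--Schwarz
inequality,
\begin{align*}
|\la Vf,f\ra-\la V\cP f,\cP f\ra|
&\le2\|W\cP f\|\,\|W\cQ f\|+\|W\cQ f\|^2\\
&\le\varepsilon\|W\cP f\|^2+M\sum_{j=0}^q\|\rho^{1/2}\cQ_jf\|^2,
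\end{align*}
where $M:=(q+1)(1+\varepsilon^{-1})$. That is,
$$
B_-\le V\le B_+,\qquad
B_\pm:=\cP(V\pm\varepsilon|V|)\cP\pm M\sum_{j=0}^q\cQ_j\rho\,\cQ_j .
$$
Since $\rho\in L^1(\R^3)$ and $v_0$ is bounded, the diamagnetic inequality
\cite{ahs} shows that $\rho^{1/2}(H+c)^{-1}$ is Hilbert--Schmidt. As the
projections commute with $H$, the operators $V$ and $B_\pm$ are admissible. By
(a),
$$
\xi(\cdot;H+B_-,H)\le\xi(\cdot;H+V,H)\le\xi(\cdot;H+B_+,H).
$$
By (b), the two outer functions can be computed block by block.

{\em The block $\cP$.} Here $H$ acts as the scalar $\La$, and $B_\pm$ is
unitarily equivalent to the trace-class operator $T_\pm$ on $\Ran p_q$. Each
eigenvalue $\tau$ of $T_\pm$ contributes ${\rm sign}\,\tau$ to the SSF between
$\La$ and $\La+\tau$, and zero elsewhere. So this block contributes exactly
$N(\eta;T_\pm)$ at $\La+\eta$.

{\em The block $\cQ_q$.} The spectrum of $H$ on this block consists of
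$2bq+(\sigma(\hpa)\setminus\{\lambda\})$ and the sets $2bj+\sigma(\hpa)$, $j>q$.
By \eqref{inf} it misses a neighbourhood of $\La$. By (c), the contribution is
$O(1)$.

{\em The blocks $\cQ_j$, $j<q$.} Here $H=2bj+\hpa$ and
$B_\pm=\pm M(p_j\rho_\perp p_j)\otimes\rho_\parallel$. The eigenvalues
$\alpha_l\ge0$ of $p_j\rho_\perp p_j$ have the finite sum
$\frac b{2\pi}\int\rho_\perp$. Diagonalizing this operator and using (b), we
find that the block contributes
$$
\sum_l\xi\big(\La+\eta-2bj;\ \hpa\pm M\alpha_l\rho_\parallel,\ \hpa\big).
$$
Since $\La-2bj\ge2b+\lambda>0$, Lemma \ref{oned} bounds the modulus of this sum
by $CM\sum_l\alpha_l$ for small $|\eta|$.

Adding the three kinds of contributions proves \eqref{gen}. If $V\ge0$, then
$\widehat U=U$ and $p_qUp_q\ge0$. Apply \eqref{gen} to $V$ and to $-V$, with
$\varepsilon/2$ in place of $\varepsilon$. Since
$(1-\varepsilon/2)^{-1}\le1+\varepsilon$ and
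$(1+\varepsilon/2)^{-1}\ge1-\varepsilon$, we obtain \eqref{s1} and \eqref{s2}.
\qed

\end{document}
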